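\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Model inclusion and greedy search for Gaussian ancestral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

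\begin{abstract}
We prove a counterpart of Chickering's transformation theorem in the presence of hidden variables. If the Gaussian model of an ancestral graph $H$ contains that of an ancestral graph $G$, then $H$ can be turned into $G$ by changing single edge marks and deleting single edges, in such a way that every intermediate model contains the model of $G$. Consequently, greedy maximization of the BIC with sideways moves is consistent from every starting graph, with no restriction on the number or position of hidden variables. We also show that the intermediate models cannot in general be nested, which disproves Meek's conjecture for maximal ancestral graphs. The main tool is a necessary and sufficient graphical criterion for two regression residuals to be uncorrelated. It decides every constraint in the birational Markov property of an ancestral graph.
\end{abstract}

\maketitle

\section{Introduction}

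Structure learning asks for the sparsest graph whose model contains the distribution of the data. There are too many graphs to try them all, so one moves between neighboring graphs and compares their scores. For Bayesian networks this is justified by a theorem which was conjectured by Meek \cite{Meek} and proved by Chickering \cite{Chickering}: any two nested DAG models are joined by a chain of DAG models in which each step adds one edge. A search which passes between equivalent graphs and deletes edges therefore cannot get stuck at a model which is too large. The consistency of greedy equivalence search and of its permutation-based variants \cite{SWU} rests on this fact.

When some variables are hidden, DAGs are replaced by the ancestral graphs of Richardson and Spirtes \cite{RS}. Zhang and Spirtes \cite{ZS} showed that Markov equivalent maximal ancestral graphs (MAGs) are connected by single changes of edge marks. The corresponding assertion for nested models is known as Meek's conjecture for MAGs. Many greedy algorithms with hidden variables have been proposed \cite{TT,NMEB,BSSU,CB,HE}. To our knowledge, their consistency has only been conjectured, as in \cite{BSSU}, or made conditional on Meek's conjecture, as in \cite{HE}. What is known is that the \emph{global} optimum is correct under suitable genericity assumptions \cite{BSSU,APOL}.

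We show that Meek's conjecture for MAGs is false and that greedy search is nevertheless consistent once the right moves are allowed. Our main result, Theorem~\ref{thm:main} with Corollary~\ref{cor:graphs}, treats Gaussian ancestral graph models with $\M(G)\subseteq\M(H)$. It transforms $H$ into a supergraph of $G$ by changing one mark at a time, each edge at most three times, without ever losing the inclusion of $\M(G)$. These steps preserve the fit and the number of parameters, but they may leave the equivalence class. Theorem~\ref{thm:meek} shows that this is unavoidable, already on six vertices and when $G$ is a tree. The consistency of greedy search is deduced in Theorem~\ref{thm:greedy}.

Our starting point is the birational implicitization of Boege and Solus \cite{BS}. Every partial order on the variables gives a birational coordinate system on the cone of covariance matrices, and ancestral graph models are the coordinate subspaces. Structure learning thus amounts to finding the coordinate system in which the data are sparsest. The idea of searching over partial orders is due to Bernstein, Saeed, Squires and Uhler \cite{BSSU}, who attach a graph to each order by conditional independence tests. We use the birational coordinates instead. Their vanishing is not always a conditional independence, so d-separation does not suffice to compare two orders. Section~\ref{sec:sep} supplies the missing separation theorem, and Section~\ref{sec:transform} uses it to construct the path. Applications are collected in Section~\ref{sec:appl}.

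\section{Preliminaries}

We refer to \cite{RS} for ancestral graphs and m-separation. From there we use the following facts. A conditional independence holds throughout the Gaussian model of an ancestral graph if and only if the corresponding m-separation holds. The graph is \emph{maximal} if every non-adjacent pair is m-separated by some set, and then its Gaussian model consists of all positive definite matrices satisfying its m-separations. Finally, the d-separations of a DAG among a subset $V$ of its vertices are the m-separations of a MAG on $V$, in which an edge is directed from $u$ to $v$ exactly when $u$ is an ancestor of $v$ in the DAG.

\subsection{Ancestral graph models}

Fix a set $V$ of $n$ observed variables. Graphs have directed and bidirected edges, and the \emph{skeleton} $\sk(G)$ is the set of adjacent pairs. The model $\M(G)\subseteq\PD_n$ of an acyclic graph $G$ is the set of covariance matrices of solutions to
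\[
  X_v=\sum_{u\to v}\lambda_{uv}X_u+\eps_v,\qquad \eps\sim\mathcal N(0,\Omega),
\]
where $\Omega$ is positive definite and $\omega_{uv}=0$ for $u\ne v$ unless $u\bi v$.

For a partial order $\pi$ on $V$ write $\pi(v)=\{u:u\le v\}$. The complete graph $K_\pi$ has the edge $u\to v$ if $u<v$ and the edge $u\bi v$ if $u$ and $v$ are incomparable. A graph is \emph{ancestral} if it is a subgraph of some $K_\pi$; one may always take its own ancestor order for $\pi$. A \emph{mark change} replaces one edge $u\to v$ by $u\bi v$ or vice versa. The next lemma is essentially contained in \cite{RS}. In the language of \cite{BS}, it describes the ambirational Markov property.

\begin{lemma}\label{lem:chart}
The parametrization of $\M(K_\pi)$ is a bijection onto $\PD_n$. Its inverse $\beta_\pi$ is rational and defined on all of $\PD_n$: the $\lambda_{uv}$ and $\eps_v$ are the coefficients and the residual of the regression of $X_v$ on $(X_u:u<v)$. For $H\subseteq K_\pi$, we have $\Sigma\in\M(H)$ if and only if the coordinates of $\beta_\pi(\Sigma)$ at the pairs outside $\sk(H)$ vanish.
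\end{lemma}

\begin{proof}
Given $\Sigma$, define $\lambda$ and $\eps$ by regression. If $u<v$, then $\eps_u$ is a combination of regressors of $X_v$, so $\omega_{uv}=0$. Thus we obtain parameters for $K_\pi$. Conversely, for any parameters and $u<v$, the variable $X_u$ is a combination of errors $\eps_w$ with $w<v$ and hence is uncorrelated with $\eps_v$. So $\eps_v$ is the residual. The denominators of $\beta_\pi$ are products of principal minors.
\end{proof}

In particular $\M(H)$ is the intersection of $\PD_n$ with an irreducible variety of dimension $n+|\sk(H)|$. Nested models with the same number of edges are therefore equal.

\subsection{Hidden variables}\label{sec:hidden}

Let $D$ be a DAG whose vertex set contains $V$, and let $\M_V(D)$ be the set of $V$-margins of $\M(D)$. We write $\an(A)$ for the set of ancestors of $A$ in $D$, including $A$ itself, and $\pi_D$ for the ancestor order on $V$. Define
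\[
  \E(\pi)=\{\text{pairs whose coordinate of $\beta_\pi$ does not vanish identically on $\M_V(D)$}\}.
\]
For $H\subseteq K_\pi$, Lemma~\ref{lem:chart} gives
\begin{equation}\label{eq:incl}
  \M_V(D)\subseteq\M(H)\iff\E(\pi)\subseteq\sk(H).
\end{equation}

An ancestral graph $G$ has a \emph{canonical DAG} $D$, in which each bidirected edge is replaced by a hidden common parent. Then $\M_V(D)\subseteq\M(G)$, and this subset is Zariski dense because every strictly diagonally dominant $\Omega$ allowed by $G$ arises. Hence \eqref{eq:incl} also holds with $\M(G)$ in place of $\M_V(D)$, and $\E(\pi_D)=\sk(G)$.

\subsection{Walks}

A \emph{walk} in $D$ may traverse edges in either direction and may repeat vertices and edges, even immediately. Each occurrence of a vertex is a \emph{visit}. A visit is entered and left with a \emph{mark}, which is the arrowhead or tail that the respective edge has at the visited vertex. An interior visit is a \emph{collider} if both marks are arrowheads, a \emph{fork} if both are tails, and a \emph{chain} otherwise. Following arrows along the walk shows:
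\begin{equation}\label{eq:anc}
  \text{every vertex of a walk is an ancestor of an endpoint or of a collider.}
\end{equation}
A walk is \emph{$A$-open} if its colliders lie in $A$ and its other interior visits lie outside $A$. By the walk form of d-separation \cite{Shachter}, a pair $u<v$ belongs to $\E(\pi)$ if and only if a $\pi(v)$-open walk joins $v$ to $u$.

\section{Separation of residuals}\label{sec:sep}

It remains to decide which incomparable pairs belong to $\E(\pi)$. Throughout this section $A$ and $B$ are sets of vertices of $D$, and $i\in A\setminus B$ and $j\in B\setminus A$. Let $\eps(i,A)$ be the residual of the regression of $X_i$ on $X_{A\setminus i}$.

\subsection{Links}

\begin{definition}
A visit on a walk from $i$ to $j$ is
\begin{itemize}
\item \emph{red} if it is the initial visit, a collider in $A\setminus B$, or an interior non-collider in $B\setminus A$;
\item \emph{blue} if it is the final visit, a collider in $B\setminus A$, or an interior non-collider in $A\setminus B$;
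\item \emph{neutral} if it is a collider in $A\cap B$ or an interior non-collider outside $A\cup B$.
\end{itemize}
The walk is \emph{sorted} if every visit is of one of these kinds and all red visits precede all blue ones. Its \emph{bridge} is then the part from the last red visit $x$ to the first blue visit $y$. A sorted walk is an \emph{$(A,B)$-link} if either $x\in A$ and $y\in B$ (\emph{type I}) or $x\in B$ and $y\in A$ (\emph{type II}).
\end{definition}

A part of a walk is $A$-open if and only if its interior visits are red or neutral, and $B$-open if and only if they are blue or neutral. We call it \emph{neutral} if it is both. Reversing the walk and exchanging $(i,A)$ with $(j,B)$ swaps the two colors and preserves links.

\begin{example}\label{ex:verma}
The ancestral graph $1\bi2\bi3\bi4$ with the additional edges $3\to1$ and $2\to4$ is not maximal and satisfies no conditional independence. Its model is defined by $\Cov(\eps(1,A),\eps(4,B))=0$ for $A=\{1,3\}$ and $B=\{2,4\}$, that is, by
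\[
  \sigma_{14}\sigma_{22}\sigma_{33}-\sigma_{12}\sigma_{24}\sigma_{33}-\sigma_{13}\sigma_{34}\sigma_{22}+\sigma_{13}\sigma_{23}\sigma_{24}=0 .
\]
The DAG $1\leftarrow3\to2\to4$ has no link and satisfies this equation. The DAG $1\leftarrow2\to3\to4$ is itself a link of type II and violates it. In both DAGs, $1$ and $4$ are d-separated by each of $\{2\}$, $\{3\}$ and $\{2,3\}$.
\end{example}

\subsection{The separation theorem}

Rescaling the variables does not affect whether residuals are correlated, so we assume in this subsection that all errors $\eps_v$ of $D$ have variance one. Put
\[
  s(i,A)=\sum_{v\in A}(\Sigma_A^{-1})_{iv}X_v .
\]
This is a positive multiple of $\eps(i,A)$. The \emph{weight} $\wt(W)$ of a walk is the product of the $\lambda_e$ over all its edge traversals, times $-1$ for each collider.

\begin{lemma}\label{lem:series}
As a power series in the edge coefficients,
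\[
  \Cov\bigl(s(i,A),s(j,B)\bigr)=\sum_{W\text{ link of type I}}\wt(W)\;-\sum_{W\text{ link of type II}}\wt(W).
\]
\end{lemma}

\begin{proof}
Write $s(i,A)=\sum_v q_vX_v=\sum_v g_v\eps_v$ and set
\[
  \xi_v=\Cov(s(i,A),X_v),\qquad h_v=\sum_{p\to v}\lambda_{pv}\xi_p,\qquad t_v=\sum_{v\to c}\lambda_{vc}g_c .
\]
The structural equations give $q_v=g_v-t_v$ and $\xi_v=h_v+g_v$. Moreover $q_v=0$ for $v\notin A$ and $\xi_v=\delta_{vi}$ for $v\in A$. Hence
\[
  (\xi_v,g_v)=\begin{cases}(h_v+t_v,\;t_v)&\text{if }v\notin A,\\ (\delta_{vi},\;\delta_{vi}-h_v)&\text{if }v\in A.\end{cases}
\]
These equations determine $h$ and $t$ degree by degree. They are the recursions for extending an $A$-open walk from $i$ by one edge, where $\xi_v$ accounts for leaving $v$ with a tail and $g_v$ for leaving it with an arrowhead. Thus $h_v$ and $t_v$ are the total weights of the $A$-open walks from $i$ which enter $v$ with an arrowhead and with a tail, respectively.

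Denote the same quantities for $(j,B)$ by primes. Since $\xi'_v=0$ on $A\cap B$, the covariance equals
\[
  \sum_{v\in A\setminus B}q_v\xi'_v=\sum_{v\in A\setminus B}(\delta_{vi}-h_v-t_v)(h'_v+t'_v).
\]
This is a sum over walks $W$ from $i$ to $j$ with a distinguished visit in $A\setminus B$, such that the part before it is $A$-open and the part after it is $B$-open. The contribution is $\wt(W)$ if this visit is initial or a collider, that is, red. It is $-\wt(W)$ if the visit is blue. A visit in $A\setminus B$ can be distinguished exactly when $W$ is sorted and the visit is an end $x$ or $y$ of the bridge. So $W$ is counted with coefficient $\mathbf 1_{x\in A}-\mathbf 1_{y\in A}$.
\end{proof}

Links may intersect themselves, and different links may have opposite contributions. We show that this does not happen to \emph{minimal} links, meaning those with the fewest red and blue visits in total.

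\begin{lemma}\label{lem:cancel}
Let $W$ be a minimal link and $W'$ a link which uses every edge as often as $W$ does. Then $W$ and $W'$ have the same number of colliders and the same type.
\end{lemma}

\begin{proof}
The multiset of edges determines the numbers of arrowheads and tails at every vertex, and hence its number of visits. The red and blue visits of a link are precisely its visits to $A\triangle B$. So $W'$ is minimal too. Let the \emph{rank} of a red visit be the number of red visits preceding it. We claim:
\begin{itemize}
\item[($*$)] Let $z$ and $z'$ be red visits to the same vertex on minimal links. If they are left with the same mark, or if $z'$ is entered with a tail, then $\rk z\le\rk z'$.
\end{itemize}
Indeed, follow the link of $z'$ up to $z'$ and continue along the link of $z$. The visit at the splice is initial, a collider or a non-collider just as $z'$ is, so it is red. The vertices at the ends of the bridge are those of the link of $z$. The result is a link, and minimality gives the claim.

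In particular, two red visits to the same vertex on one minimal link are left with different marks. Together with the symmetric statement for blue visits, this shows that a minimal link has at most one collider at each vertex of $A\triangle B$. It has none at $i$ or $j$, because it could be started or stopped there.

We now compare the numbers of colliders at a vertex $v$. They agree if $v\notin A\triangle B$, since then either all visits or none are colliders. By symmetry it remains to treat $v\in B\setminus A$ with $v\ne j$. Suppose that one of the two links has a collider at $v$ and the other has none. Counting arrowheads and tails shows that the second has two more chains and one fewer fork at $v$ than the first. So the first has a fork $z_0$ and the second has two chains $z_1,z_2$ at $v$. All three are red. The chains are left with different marks, say $z_1$ with a tail, and then $z_2$ is entered with a tail. By ($*$),
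\[
  \rk z_1\le\rk z_2\le\rk z_0\le\rk z_1 .
\]
This is impossible, as $z_1$ and $z_2$ are distinct visits on one link.

Hence $W$ and $W'$ have equally many colliders at every vertex, and so equally many red visits. Suppose that one of them has type I. If its only red visit is the initial one, the same is true of the other. Otherwise its last red visit is a collider in $A\setminus B$. The other link has a collider at the same vertex, which has the same rank by ($*$) and is therefore its last red visit. In both cases the other link has type I.
\end{proof}

\begin{theorem}\label{thm:sep}
The residuals $\eps(i,A)$ and $\eps(j,B)$ are uncorrelated for all parameters of $D$ if and only if there is no $(A,B)$-link from $i$ to $j$.
\end{theorem}

\begin{proof}
If there is no link, then the covariance in Lemma~\ref{lem:series} is a rational function with zero Taylor series. Otherwise take a minimal link. By Lemma~\ref{lem:cancel}, all contributions to its monomial have the same sign, so the series is not zero.
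\end{proof}

\section{Transforming ancestral graphs}\label{sec:transform}

We want to change a partial order one relation at a time without enlarging $\E(\pi)$. Such a step removes or adds a single regressor for a single variable.

\subsection{Changing one regressor}

We keep the notation $i\in A\setminus B$ and $j\in B\setminus A$.

\begin{lemma}\label{lem:remove}
Let $u\in A\setminus i$ and $A_0=A\setminus u$, and suppose that $u\notin\an(A_0)$.
\begin{enumerate}
\item Every $A_0$-open walk between vertices of $A_0$ is $A$-open.
\item Suppose that $(A\setminus i)\cap\an(B)\subseteq B$. If there is an $(A_0,B)$-link, then there is an $(A,B)$-link.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:anc} the walk lies in $\an(A_0)$, so it avoids $u$.

(2) Let $W$ be an $(A_0,B)$-link with bridge from $x$ to $y$. One of $x,y$ lies in $B$; let $W'$ be the part of $W$ from there to $j$. It is $B$-open and so lies in $\an(B)$. By hypothesis, it meets $A\setminus B$ at most in $i$. If $W'$ visits $i$, then its part from the last such visit onwards is an $(A,B)$-link of type I.

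Otherwise $W'$ avoids $A\setminus B$, so $y\in B$ and $x\in A_0$. The part of $W$ up to $x$ avoids $u$ as in (1). The interior of the bridge lies in $\an(A_0)\cup\an(B)$. If $u$ occurred there, then $u\in\an(B)$ and thus $u\in B\setminus A_0$, so the visit would not be neutral. Hence all visits to $u$ lie on $W'$. If there are any, then $u\in B$ and they are blue colliders, which become neutral for $(A,B)$. All remaining blue visits lie in $B$. So $W$ is an $(A,B)$-link of type I.
\end{proof}

Adding a regressor can create a link even if the regressor is a parent in $D$. In the DAG $1\leftarrow2\to3\to4$ of Example~\ref{ex:verma}, the residual of $X_1$ on $X_3$ is uncorrelated with $X_4$ but not with the residual of $X_4$ on its ancestor $X_2$. Likewise, the latter residual is uncorrelated with $X_1$, and for the equivalent DAG $1\leftarrow2\leftarrow3\to4$ it becomes correlated when $X_1$ is regressed on its ancestor $X_3$. What matters is the order in which an ancestor is added to different regressions. For $v\notin A$, let $N_v(A)$ be the sequence whose $k$-th term is the number of $A$-open walks of length $k$ which start at $v$ and end in $A$. We compare these sequences lexicographically.

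\begin{lemma}\label{lem:order}
Let $A$ and $B$ be arbitrary sets and $v\notin A\cup B$. Suppose that no neutral walk leads from $v$ to $A\setminus B$. Then $N_v(A)\le N_v(B)$, and the inequality is strict if some neutral walk leads from $v$ to $B\setminus A$. In particular, $A\subseteq B$ implies $N_v(A)\le N_v(B)$.
\end{lemma}

\begin{proof}
Let $k\le\infty$ be the least length of a neutral walk from $v$ to $A\triangle B$. An $A$-open or $B$-open walk from $v$ is neutral up to its first visit to $A\triangle B$. So for walks of length at most $k$, the three notions coincide. Those of length less than $k$ do not end in $A\triangle B$, and the sequences agree there. If $k$ is finite, some walk of length $k$ ends in $B\setminus A$ and none ends in $A\setminus B$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $v\in\an(A)\setminus A$ and $A_1=A\cup v$.
\begin{enumerate}
\item Two vertices joined by an $A_1$-open walk are joined by an $A$-open walk.
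\item Suppose that $v\ne j$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $v\in B$;
\item[(b)] $v\notin\an(B)$;
\item[(c)] $v\in\an(B)\setminus B$ and $N_v(A)\ge N_v(B)$.
\end{enumerate}
If there is an $(A_1,B)$-link, then there is an $(A,B)$-link.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$A$-detour} follows a directed path from $v$ until it first meets $A$ and returns the same way. It is $A$-open and has a tail at both ends. Inserting it at every collider at $v$ proves (1).

For (2), take an $(A_1,B)$-link with bridge from $x$ to $y$, and insert an $A$-detour at every visit to $v$ strictly before $x$. Now the part up to $x$ is $A$-open and the part from $y$ on is $B$-open. Visits on the bridge to vertices other than $v$ are of the same kind for $(A,B)$ as for $(A_1,B)$. We may therefore assume that the bridge visits $v$.

(a) The visits to $v$ on the bridge are colliders in its interior. For $(A,B)$ they are blue and lie in $B$, so a link of type I remains one. For a link of type II, insert an $A$-detour at each of them. The walk is then $A$-open up to $y$. The last visit to $v$ before $y$ is a chain in $B\setminus A$ and is the last red visit. This is again a link of type II.

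In the other two cases $v\in A_1\setminus B$, so the bridge visits $v$ only at one of its ends. The other end lies in $B\setminus A$.

(b) In a link of type II we have $y\in\an(B)$ by \eqref{eq:anc}. Hence the type is I and $x$ is a collider at $v$. Insert an $A$-detour there. It avoids $B$, so its turning point in $A\setminus B$ becomes the last red visit, and we get a link of type I.

(c) Cut the walk at the end of the bridge which visits $v$. Append an $A$-detour to the first piece and prepend a $B$-detour to the second. This gives an $A$-open walk $W_1$ from $i$ to $v$ and a $B$-open walk $W_2$ from $v$ to $j$, both with a tail at $v$. Their concatenation is sorted. If it is not a link, then the two ends of its bridge lie both in $A\setminus B$ or both in $B\setminus A$.

The original bridge is a neutral walk from $v$ to $B\setminus A$. By Lemma~\ref{lem:order} there is also one from $v$ to $A\setminus B$. Of these two, let $Q$ be the one ending in the set which does not contain the ends of the bridge of $W_1W_2$. Consider the walk $W_1QQ^{-1}W_2$. The two visits to $v$ at the splices are neutral, so the only new colored visit is the turning point of $QQ^{-1}$. It lies between the last red and the first blue visit of $W_1W_2$. Whether it is red or blue, the new walk is a link.
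\end{proof}

\subsection{The transformation theorem}

\begin{theorem}\label{thm:main}
Let $D$ be a DAG with observed vertices $V$ and let $\pi$ be any partial order on $V$. There are partial orders $\pi=\pi_0,\pi_1,\dots,\pi_m=\pi_D$, each obtained from the previous one by adding or removing a single relation, such that
\[
  \E(\pi_0)\supseteq\E(\pi_1)\supseteq\dots\supseteq\E(\pi_m).
\]
Every pair of vertices is affected at most three times.
\end{theorem}

\begin{proof}
We process the vertices one at a time and write $\pi$ for the current order. Between rounds, the set $P$ of processed vertices satisfies
\begin{enumerate}
\item[(i)] $\pi(u)=\an(u)\cap P$ for all $u\in P$;
\item[(ii)] $\an(\pi(c))\cap P\subseteq\pi(c)$ for all $c\in V$.
\end{enumerate}
This is vacuous for $P=\emptyset$ and gives $\pi=\pi_D$ for $P=V$. For the next round, choose a $\pi$-minimal element $v$ of $V\setminus P$. Then $\pi(v)\subseteq P\cup v$.

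Each step below changes just one set $\pi(c)$. It can only affect the coordinates of pairs $\{c,j\}$, and not those with $j>c$, which are coefficients in an unchanged regression.

\smallskip
\emph{Removing relations below $v$.} As long as $\pi(v)\not\subseteq\an(v)$, let $u$ be the last element of $\pi(v)\setminus\an(v)$ in a topological order of $D$. Then $u\notin\an(\pi(v)\setminus u)$. There is no $w$ with $u<w<v$, since (i) would give $u\in\an(w)$. So removing the relation $u<v$ leaves a partial order, and (i) and (ii) persist. No pair $\{v,j\}$ enters $\E(\pi)$:
\begin{itemize}
\item Let $j=u$. If the coefficient of $X_u$ vanishes, the residual of $X_v$ does not change and remains uncorrelated with that of $X_u$.
\item For other $j<v$, apply Lemma~\ref{lem:remove}(1) with $A=\pi(v)$.
\item For $j$ incomparable to $v$, apply Theorem~\ref{thm:sep} and Lemma~\ref{lem:remove}(2) with $i=v$, $A=\pi(v)$ and $B=\pi(j)$. The hypothesis follows from (ii), because $A\setminus i\subseteq P$.
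\end{itemize}
When no removal is left, (ii) shows that $\pi(v)=(\an(v)\cap P)\cup v$.

\smallskip
\emph{Adding relations above $v$.} Let $C=\{c\in V: v\in\an(\pi(c))\setminus\pi(c)\}$. List $C$ by non-increasing $N_v(\pi(c))$ and break ties by non-increasing $|\pi(c)|$, where both are computed before any addition. By Lemma~\ref{lem:order}, if $c<d$ are in $C$, then $d$ is listed first. Add the relations $v<c$ in the order of this list.

Each addition yields a partial order. First, $c<v$ is impossible, for then $\pi(c)$ would consist of proper ancestors of $v$. Second, $\pi(v)\setminus v\subseteq\an(\pi(c))\cap P\subseteq\pi(c)$. Third, every $d>c$ either was above $v$ from the start or lies in $C$ and has already been treated. No pair $\{c,j\}$ enters $\E(\pi)$:
\begin{itemize}
\item Let $j=v$. The residual of $X_c$ is uncorrelated with $X_{\pi(v)\setminus v}$. If it is also uncorrelated with the residual of $X_v$, then it is uncorrelated with $X_v$, so the new coefficient vanishes.
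\item For $j<c$, apply Lemma~\ref{lem:add}(1) with $A=\pi(c)$.
\item For $j\ne v$ incomparable to $c$, apply Theorem~\ref{thm:sep} and Lemma~\ref{lem:add}(2) with $i=c$, $A=\pi(c)$ and $B=\pi(j)$. If neither (a) nor (b) holds, then $j$ is a later element of the list, so (c) holds.
\end{itemize}
The additions do not change any of the sets $\an(\pi(c))$. Afterwards $v\in\pi(c)$ holds exactly when $v\in\an(\pi(c))$, and for $c\in P$ this means $v\in\an(c)$. Thus (i) and (ii) hold for $P\cup v$.

Finally, if $u$ is processed before $v$, the only possible changes to this pair are to add $u<v$, to remove it, and to add $v<u$.
\end{proof}

\begin{corollary}\label{cor:graphs}
Let $G$ and $H$ be ancestral graphs with $\M(G)\subseteq\M(H)$. Then $H$ can be transformed into $G$ by at most $3|\sk(H)|$ mark changes followed by edge deletions, such that every intermediate graph is ancestral and its model contains $\M(G)$. In particular $\sk(G)\subseteq\sk(H)$.
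\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the canonical DAG $D$ of $G$ and an order $\pi$ with $H\subseteq K_\pi$. Let $H_t$ be the subgraph of $K_{\pi_t}$ with skeleton $\sk(H)$. Consecutive graphs are equal or differ by a mark change, and $\M(G)\subseteq\M(H_t)$ by \eqref{eq:incl}. Since $\E(\pi_D)=\sk(G)$, the last of them contains $G$ as a subgraph. Delete its other edges one by one.
\end{proof}

\subsection{Meek's conjecture}

The conjecture for MAGs asks for more: the transformation should consist of edge deletions and of mark changes which do not alter the model. The intermediate models would then all lie between $\M(G)$ and $\M(H)$, and their skeletons would differ by one edge at a time. For MAGs, inclusion of Gaussian models is the same as reverse inclusion of the sets of m-separations, so this statement does not depend on Gaussianity. Its analogue within the smaller class of multivariate regression chain graphs is known to fail \cite{SP}.

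\begin{theorem}\label{thm:meek}
For every $r\ge1$ there are a directed tree $T$ and a MAG $H$ on $2r+4$ vertices with $\M(T)\subseteq\M(H)$, and a set $F\subseteq\sk(H)\setminus\sk(T)$ of $2r$ pairs, such that every ancestral graph $K$ with $\M(T)\subseteq\M(K)\subseteq\M(H)$ has either all or none of $F$ in its skeleton. In particular, Meek's conjecture fails for MAGs on six vertices.
\end{theorem}

\begin{proof}
Let $T$ have the edges $a\to b$, $a\to a_k$ and $b\to b_k$ for $0\le k\le r$. Let $\pi$ be the partial order whose only relations are
\[
  a,b_1,\dots,b_r<b_0\qquad\text{and}\qquad b,a_1,\dots,a_r<a_0 .
\]
Obtain $H$ from $K_\pi$ by deleting the edges $b_0\bi a_k$ and $a_0\bi b_k$ for $1\le k\le r$. By Lemma~\ref{lem:chart}, its model is defined by
\begin{equation}\label{eq:ci}
  b_0\indep a_k\mid a,b_1,\dots,b_r\qquad\text{and}\qquad a_0\indep b_k\mid b,a_1,\dots,a_r\qquad(1\le k\le r).
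\end{equation}
So $H$ is maximal, and $\M(T)\subseteq\M(H)$. Let $F$ consist of the pairs $\{b,a_k\}$ and $\{a,b_k\}$ for $1\le k\le r$.

Let $K$ lie in between, so that $\sk(T)\subseteq\sk(K)$. Suppose that $\{b,a_k\}\in\sk(K)$ and $\{a,b_l\}\notin\sk(K)$ for some $k,l\ge1$. Take $\Sigma\in\M(T)$ whose only non-zero edge coefficients are those of $a\to b\to b_l$. Then $X_a$ and $X_{b_l}$ are correlated, and they are jointly independent of all other variables except $X_b$. Apply Lemma~\ref{lem:chart} to the ancestor order of $K$. The coordinate of $\{a,b_l\}$ can only vanish at $\Sigma$ if $b$ is an ancestor of $a$ or $b_l$ in $K$. But then the path $a_k,b,b_0$ in $K$ is m-connecting given $\{a,b_1,\dots,b_r\}$, whether or not $b$ is a collider on it. This contradicts \eqref{eq:ci}.

Hence any one pair $\{b,a_k\}$ forces all pairs $\{a,b_l\}$. The same argument for $a_k\leftarrow a\to b$ and the path $b_l,a,a_0$ gives the converse.
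\end{proof}

\begin{remark}
Among the MAGs between $T$ and $H$ whose skeleton contains $F$, let $K$ have the fewest edges. Deleting at least one but fewer than $2r$ edges from any graph equivalent to $K$ never gives a MAG whose model contains $\M(T)$. So for large samples from a generic point of $\M(T)$, a greedy search over equivalence classes by single insertions and deletions halts at $K$. The same holds with ancestral graphs in place of MAGs.
\end{remark}

\section{Applications and discussion}\label{sec:appl}

\subsection{Model inclusion}

In \cite{BS}, ambirational models are compared by substituting one parametrization into the Markov property of the other, and van Ommen \cite{vanOmmen} gives a randomized test for bow-free graphs. For ancestral graphs, Theorem~\ref{thm:sep} makes the test graphical. By \eqref{eq:incl}, the model of $H\subseteq K_\pi$ contains $\M_V(D)$ if and only if no non-adjacent pair $u<v$ is joined by a $\pi(v)$-open walk and no non-adjacent incomparable pair $i,j$ is joined by a $(\pi(i),\pi(j))$-link. Each condition is a reachability problem of size linear in $D$. It suffices to remember the current vertex, the mark with which it was entered, and the color and side of the latest colored visit.

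\subsection{Structure learning}

Given $N$ independent samples from $\mathcal N(0,\Sigma^*)$ with log-likelihood $\ell_N$, score an ancestral graph by
\[
  \mathrm{BIC}(H)=\max_{\Sigma\in\M(H)}\ell_N(\Sigma)-\tfrac12|\sk(H)|\log N .
\]
A \emph{move} between ancestral graphs adds an edge, deletes an edge or changes a mark. Put $\tau=\frac14\log N$. From the current graph $H$, \emph{greedy search} explores all graphs which can be reached by moves through graphs of score at least $\mathrm{BIC}(H)-\tau$. As soon as it meets a graph of score above $\mathrm{BIC}(H)+\tau$, it restarts from there. If there is none, it halts. It always terminates, because the score increases with every restart.

Call $\Sigma^*$ \emph{generic for $D$} if, for every $\pi$, the pairs with non-zero coordinate in $\beta_\pi(\Sigma^*)$ are exactly those in $\E(\pi)$. This holds outside a proper algebraic subset of the parameters of $D$. If $D$ is the canonical DAG of $G$, it also holds outside a proper algebraic subset of $\M(G)$. Let $G_D$ be the subgraph of $K_{\pi_D}$ with skeleton $\E(\pi_D)$.

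\begin{theorem}\label{thm:greedy}
Let $\Sigma^*$ be generic for a DAG $D$ with arbitrary hidden vertices. With probability tending to one as $N\to\infty$, the following holds for every starting graph and every order of exploration.
\begin{enumerate}
\item Greedy search halts at a graph $H$ which has the fewest edges among all ancestral graphs whose model contains $\Sigma^*$. Its skeleton is $\E(\pi_D)$.
\item If $D$ is the canonical DAG of an ancestral graph $G$, then $\M(H)=\M(G)$.
\item Among the graphs explored in the last round, any one with the most m-separations has exactly the d-separations of $D$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa_H(S)$ be the minimum of $\KL(S\,\|\,\Sigma)$ over $\Sigma\in\M(H)$. The model is closed in $\PD_n$, and the divergence has compact sublevel sets, locally uniformly in $S$. So the minimum is attained and is continuous in $S$. Up to a term which does not depend on $H$, the maximized log-likelihood is $-N\kappa_H(\hat S)$, where $\hat S$ is the sample covariance matrix. We have $\kappa_H(\hat S)\to\kappa_H(\Sigma^*)$ in probability. If $\Sigma^*\in\M(H)$, then $0\le N\kappa_H(\hat S)\le N\KL(\hat S\,\|\,\Sigma^*)=O_P(1)$. There are finitely many graphs, so we may consider each $H\subseteq K_\pi$ separately.

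Suppose that $\Sigma^*\notin\M(H)$. The only critical point of $\KL(\Sigma^*\,\|\,\cdot)$ on $\PD_n$ is $\Sigma^*$, and $\beta_\pi$ is a diffeomorphism onto its image. At a minimizer over $\M(H)$, the derivative in some coordinate of $\beta_\pi$ is therefore non-zero. This coordinate belongs to an edge of $K_\pi$ which is missing from $H$. Adding that edge raises the score by an amount of order $N$, so the search does not halt at $H$.

Now suppose that $\Sigma^*\in\M(H)$, so that $\E(\pi)\subseteq\sk(H)$. As in Corollary~\ref{cor:graphs}, mark changes lead from $H$ to a supergraph of $G_D$ through models containing $\Sigma^*$. They alter the score by $O_P(1)$. If $\sk(H)\ne\E(\pi_D)$, a subsequent deletion gains $\frac12\log N-O_P(1)>\tau$. This proves (1). Under the hypothesis of (2), the models $\M(G)\subseteq\M(H)$ have equally many edges and hence coincide.

For (3), the graphs of the last round include $G_D$ by the preceding paragraph. Their models contain $\Sigma^*$, since otherwise their scores would be lower by order $N$. By genericity they contain $\M_V(D)$, so all their m-separations hold in $D$. It remains to see that $G_D$ has all d-separations of $D$ on $V$. The MAG which represents these is a subgraph of $K_{\pi_D}$ whose model contains $\M_V(D)$. By \eqref{eq:incl} it contains $G_D$, and subgraphs inherit m-separations.
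\end{proof}

\subsection{Open problems}

Theorem~\ref{thm:greedy} concerns correctness and gives no polynomial bound on the running time. The path of Theorem~\ref{thm:main} is short, but it depends on $D$, and the plateau which has to be searched for it may be exponentially large, as in \cite{SWU}. The path may also visit non-maximal graphs such as the one in Example~\ref{ex:verma}, even if it starts and ends at MAGs. We do not know whether this can be avoided. It also remains open whether Corollary~\ref{cor:graphs} extends to all bow-free acyclic graphs, which is the search space of \cite{NMEB}, and whether it has a counterpart for discrete variables.

\end{document}
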